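\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\core}{\mathfrak{c}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{On defining functions that do not degenerate on the core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
Harz, Shcherbina and Tomassini proved that a smoothly bounded strictly pseudoconvex domain $\Omega$ has a bounded defining function which is strictly plurisubharmonic outside the core $\core(\Omega)$. The core may have interior points. We show that if $\Omega$ lies in a Stein manifold, or merely has a continuous plurisubharmonic exhaustion, then positivity can be achieved on the core as well, at the unavoidable cost of interior smoothness. There is a bounded defining function whose Monge--Amp\`ere measure dominates a smooth volume form on all of $\Omega$, and whose Levi form has a lower bound that vanishes only on a pluripolar set. In particular, the union of all entire curves in $\Omega$ is pluripolar. In dimension two, $\Omega$ even carries a negative strictly plurisubharmonic function, with poles allowed. We show that this last statement fails in $\C^n$ for every $n\ge3$.\par}

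\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks how positive a plurisubharmonic defining function of an unbounded domain can be. Let $\Omega$ be a strictly pseudoconvex domain with smooth boundary $b\Omega$ in a complex manifold $\M$. Following Harz, Shcherbina and Tomassini \cite{HST}, a \emph{global defining function} for $\Omega$ is a smooth plurisubharmonic function $\psi$ near $\overline\Omega$ which is strictly plurisubharmonic near $b\Omega$ and satisfies $\Omega=\{\psi<0\}$ and $d\psi\ne0$ on $b\Omega$. The \emph{core} $\core(\Omega)$ consists of the points of $\Omega$ at which no smooth plurisubharmonic function that is bounded above on $\Omega$ is strictly plurisubharmonic. The main theorem of \cite{HST} provides a bounded global defining function which is strictly plurisubharmonic outside $\core(\Omega)$. Such a function is called \emph{minimal}.

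This theorem gives no positivity on the core itself. Later work described the Liouville structure of the core \cite{PS} and showed that cores depend on the regularity class used to define them \cite{Ha}. It also turned out that the core can be large.

\begin{example}\label{ex:thick}
S{\l}odkowski \cite{Sl} constructed strictly pseudoconvex domains in $\C^2$ containing a sequence of algebraic curves whose union is dense in an open set. Bounded plurisubharmonic functions are constant on each of these curves. Hence the Levi form of every global defining function degenerates on an open set.
\end{example}

In an arbitrary ambient manifold, passing to nonsmooth functions does not help.

\begin{example}\label{ex:concave}
Let $n\ge 2$, and let $B_0,B_1\subset\C^n$ be open balls of radius $1$ with centres at distance $1$. Put $\M=\C^n\setminus(bB_0\setminus B_1)$ and $\Omega=(\C^n\setminus\overline{B_0})\cup B_1$. The boundary of $\Omega$ in $\M$ is $bB_1\cap B_0$, and it is strictly pseudoconvex. Every point outside $\overline{B_0}$ has a neighbourhood covered by parallel complex lines which miss $\overline{B_0}$. Thus every bounded plurisubharmonic function $v$ on $\Omega$ is locally independent of one variable outside $\overline{B_0}$, and $(dd^cv)^n=0$ there.
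\end{example}

Call a manifold \emph{pseudoconvex} if it has a continuous plurisubharmonic exhaustion function. If $\M$ is pseudoconvex with exhaustion $\rho$, for instance if $\M$ is Stein or compact, then so is $\Omega$, with exhaustion $\max(\rho,-\log(-\psi))$. We show that under this hypothesis the degeneracy in Example~\ref{ex:thick} is due to smoothness alone.

\begin{maintheorem}
Let $\Omega$ be a strictly pseudoconvex domain with smooth nonempty boundary in a complex manifold of dimension $n\ge2$, and assume that $\Omega$ is pseudoconvex. Let $\psi$ be a minimal global defining function, let $Q\subset\Omega\setminus\core(\Omega)$ be compact and let $\varepsilon>0$. Then there are a bounded plurisubharmonic function $\varphi$ on a neighbourhood of $\overline\Omega$, a plurisubharmonic function $w\le0$ on $\Omega$ with $w\not\equiv-\infty$, and a hermitian metric $\omega$ on $\Omega$ such that:
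\begin{itemize}
\item[\rm(I)] $\Omega=\{\varphi<0\}$, $|\varphi-\psi|<\varepsilon$, $\varphi$ is smooth near $b\Omega\cup Q$, and $d\varphi\neq0$ on $b\Omega$.
\item[\rm(II)] $\varphi$ is strictly plurisubharmonic outside $\core(\Omega)$.
\item[\rm(III)] On the whole of $\Omega$, the core included,
\[
(dd^c\varphi)^n\ge\omega^n\qquad\text{and}\qquad dd^c\varphi\ge(1-w)^{-n}\,\omega .
\]
\end{itemize}
\end{maintheorem}

The lower bound for the Levi form thus vanishes only on the pluripolar set $\{w=-\infty\}$, whereas the exceptional set in \cite{HST} can have interior points. The price is interior smoothness. If $\core(\Omega)\ne\varnothing$, then no smooth bounded function satisfies the first inequality in (III), so this price has to be paid. We do not, however, obtain smoothness on all of $\Omega\setminus\core(\Omega)$. The factor $(1-w)^{-n}$ cannot be omitted, because $\varphi$ is constant on every entire curve, and Example~\ref{ex:concave} shows that pseudoconvexity cannot be omitted either.

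The Main Theorem rests on the following propagation result. It involves no boundary and no K\"ahler hypothesis.

\begin{theorem}\label{thm:prop}
Let $X$ be a connected pseudoconvex manifold of dimension $n\ge2$. Suppose that $X$ carries a bounded plurisubharmonic function $u$ with $(dd^cu)^n\neq0$. Then the following assertions hold.
\begin{enumerate}
\item[\rm(1)] For every $p>n-2$ there are a plurisubharmonic function $w\le0$, $w\not\equiv-\infty$, and a hermitian metric $\omega$ on $X$ with $dd^cw\ge(1-w)^{-p}\omega$.
\item[\rm(2)] If $n=2$, then {\rm(1)} also holds for $p=0$. That is, $X$ carries a negative strictly plurisubharmonic function with values in $[-\infty,0)$.
\item[\rm(3)] There are a bounded plurisubharmonic function $v$, a plurisubharmonic function $w\le0$, $w\not\equiv-\infty$, and a hermitian metric $\omega$ on $X$ with $(dd^cv)^n\ge\omega^n$ and $dd^cv\ge(1-w)^{-n}\omega$.
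\end{enumerate}
\end{theorem}

We give two applications. Gallagher, Harz and Herbort \cite[Corollary 3]{GHH} used Bergman spaces to prove that a strictly pseudoconvex domain in $\C^n$ contains no Fatou--Bieberbach domain. We show that in fact the union of all its entire curves is pluripolar (Corollary~\ref{cor:curves}). Secondly, \cite{HST} raises the question whether the core can remain nonempty when functions with poles are admitted. For some of the domains of Example~\ref{ex:thick} it becomes empty \cite[Remark 4.5]{Sl}. We show that it always becomes empty in $\C^2$, and that it need not in $\C^n$ for $n\geq3$ (Theorem~\ref{thm:sing}).

Theorem~\ref{thm:prop} is a noncompact relative of two results on compact manifolds. One is the theorem of Demailly and P\u aun \cite{DP} that a nef class of positive volume on a K\"ahler manifold contains a K\"ahler current. The other is the existence of bounded solutions to Monge--Amp\`ere equations in semipositive classes of positive volume \cite{EGZ,Ng}. By Theorem~\ref{thm:sing}, the literal analogue of the first result is true in dimension two and false in higher dimensions. On noncompact manifolds, positivity of a Monge--Amp\`ere density almost everywhere has recently been used as a hypothesis in comparison principles; see \cite{DT} and the work of Do and Hiep cited there. Here it is a conclusion.

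Several of our tools are borrowed. We solve an equation by the variational method of \cite{BBGZ,ACC}, with Cegrell's integration by parts \cite{Ce}. The uniform estimate follows Ko{\l}odziej \cite{Ko}, using an auxiliary equation as in \cite{GPT}. The idea of combining duality, a Monge--Amp\`ere equation and the Cauchy--Schwarz inequality is due to Chiose \cite{Ch} and Popovici \cite{Po}. Those arguments control a mixed Monge--Amp\`ere mass by cohomology, which is not available here. We instead truncate the equation at a level $-N$ and bound that mass by a multiple of $N^{n-2}$, uniformly along an exhaustion. This accounts for the exponent in Theorem~\ref{thm:prop} and for the special role of surfaces.

Section~\ref{sec:prop} contains the proof of Theorem~\ref{thm:prop}. In Section~\ref{sec:main} we deduce the Main Theorem and the statement on entire curves. Section~\ref{sec:sing} treats functions with poles, and Section~\ref{sec:open} lists two open questions.

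\section{Positivity on pseudoconvex manifolds}\label{sec:prop}

We first solve a Monge--Amp\`ere equation on the sublevel sets of an exhaustion. We then prove estimates which do not depend on the sublevel set, and pass to the limit.

\subsection{Notation and local facts}

We put $dd^c=i\partial\bar\partial$ and write $\MA(v)=(dd^cv)^n$ for bounded plurisubharmonic $v$. Plurisubharmonic functions are not identically $-\infty$. In local coordinates, $\beta=dd^c|z|^2$, $d\lambda=\beta^n$, and $Hv$ is the complex Hessian. Thus $\MA(v)=\det(Hv)\,d\lambda$ for smooth $v$. We denote by $v_\epsilon=v*\chi_\epsilon$ the standard regularization. Strict plurisubharmonicity means that locally $dd^cv\ge c\beta$ for some $c>0$.

We use the local Bedford--Taylor theory \cite{BT1,BT2,De}: convergence along decreasing and uniformly convergent sequences, plurifine locality, balayage on balls, and the Chern--Levine--Nirenberg inequalities. We also use the following facts.

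\begin{itemize}
\item[(A)] On a connected manifold, a sequence of nonpositive plurisubharmonic functions either tends to $-\infty$ locally uniformly, or has a subsequence $v_j$ converging to a plurisubharmonic function $v$ in $L^q_{\rm loc}$ for all $q<\infty$. In the second case $\limsup v_j\le v$ everywhere. See \cite[Sections 3.2 and 4.1]{Ho}.

\item[(B)] Let $v$ be bounded and plurisubharmonic, and let $f\ge0$ be bounded and measurable. Then $\MA(v)\ge f\,d\lambda$ if and only if $\det Hv_\epsilon\ge(f^{1/n}*\chi_\epsilon)^n$ for all $\epsilon$ \cite{GLZ}. In particular, this inequality passes to $L^1_{\rm loc}$ limits of uniformly bounded sequences.

\item[(C)] For plurisubharmonic $v$, the matrices $Hv_\epsilon$ converge almost everywhere to the density $H^{ac}v$ of the absolutely continuous part of $Hv$. For a locally bounded measurable function $h$, we have $dd^cv\ge h\beta$ if and only if $H^{ac}v\ge hI$ almost everywhere. So one may take the supremum of countably many such bounds. If $g$ is smooth, convex and increasing, then $Hg(v_\epsilon)\ge g'(v_\epsilon)Hv_\epsilon$, and Fatou's lemma shows that $dd^cv\ge h\beta$, $h\ge0$, implies $dd^cg(v)\ge g'(v)h\beta$.

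\item[(D)] Let $h\ge0$. If inequalities $dd^cv\ge ch\beta$, or $\MA(v)\ge c\,d\lambda$, hold near every point with constants $c>0$ depending on the point, then $dd^cv\ge h\omega$, respectively $\MA(v)\ge\omega^n$, for some hermitian metric $\omega$. This follows by a partition of unity.
\end{itemize}

For the rest of this section let $X$ and $u$ be as in Theorem~\ref{thm:prop}, and let $\rho_0$ be a continuous plurisubharmonic exhaustion. As $u$ is not constant, $X$ is not compact. We may assume that $-2\le u\le-1$. Fix a compact set $S$ with
\[
m:=\int_S\MA(u)>0 .
\]
Fix concentric coordinate balls $B\Subset B'$, relatively compact in a chart, and a connected open set $G\Subset X$ containing $S\cup\overline{B'}$. For large $c$, let $D$ be the component of $\{\rho_0<c\}$ containing $\overline G$, and put $\rho=\rho_0-c$. Then $D\Subset X$, $\rho<0$ on $D$, and $\rho=0$ on $bD\ne\varnothing$. These domains $D$ exhaust $X$. Set
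\[
\E=\{v\in\PSH(D): C\rho\le v\le0\text{ for some }C>0\}.
\]
For $v\in\E$ and $s>0$, the set $\{v<-s\}$ is relatively compact in $D$.

\subsection{A truncated Monge--Amp\`ere equation}

The next two lemmas are well known for hyperconvex domains in $\C^n$. Since $D$ need not be Stein or K\"ahler, we include proofs. The letter $T$ denotes a product of $n-1$ currents $dd^cv_i$ with $v_i$ bounded and plurisubharmonic.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[\rm(1)] If $a,b\in\PSH(D)$ are bounded and $\{a<b\}\Subset D$, then
\[
\int_{\{a<b\}}dd^cb\wedge T\le\int_{\{a<b\}}dd^ca\wedge T,\qquad
\int_{\{a<b\}}\MA(b)\le\int_{\{a<b\}}\MA(a).
\]
\item[\rm(2)] Mixed Monge--Amp\`ere measures of functions in $\E$ have finite mass. The energy $E(v)=\frac1{n+1}\int_Dv\MA(v)$ satisfies
\begin{equation}\label{eq:energy}
\int_D(a-b)\MA(a)\le E(a)-E(b)\le\int_D(a-b)\MA(b),\qquad a,b\in\E.
\end{equation}
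\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\delta>0$, the function $\max(a,b-\delta)$ equals $a$ off a compact set. By Stokes' theorem, the measures $dd^c\max(a,b-\delta)\wedge T$ and $dd^ca\wedge T$ have the same mass on a relatively compact neighbourhood of that set. They coincide on $\{a>b-\delta\}$, and the first equals $dd^cb\wedge T$ on $\{a<b-\delta\}$. Hence
\[
\int_{\{a<b-\delta\}}dd^cb\wedge T\le\int_{\{a\le b-\delta\}}dd^ca\wedge T.
\]
Letting $\delta\to0$ gives the first inequality. Applying it $n$ times gives the second.

(2) If $C\rho\le a\le0$, then the sets $\{(C+1)\rho+\delta<a\}$ are relatively compact and increase to $D$ as $\delta\downarrow0$. By (1), $\int_D dd^ca\wedge T\le(C+1)\int_D dd^c\rho\wedge T$. Replacing one factor at a time, we bound every mixed mass by a multiple of $\int_D\MA(\rho)$. This is finite, because $\rho$ is continuous and plurisubharmonic on $X$.

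Now let $a,b$ and the potentials of $T$ belong to $\E$. The function $h=a-\max(a,-\delta)$ has compact support. So does the current $(h\,d^cb-b\,d^ch)\wedge T$, which is defined by local regularization. By Stokes' theorem and $b\le0$,
\[
\int h\,dd^cb\wedge T=\int b\,dd^ch\wedge T\ge\int b\,dd^ca\wedge T.
\]
Let $\delta\to0$ and then exchange $a$ and $b$. This gives $\int a\,dd^cb\wedge T=\int b\,dd^ca\wedge T$. Therefore
\[
E(a)-E(b)=\frac1{n+1}\sum_{j=0}^nI_j,\qquad I_j=\int(a-b)(dd^ca)^j\wedge(dd^cb)^{n-j}.
\]
Finally, by (1),
\[
\int(a-b)^+\,dd^c(a-b)\wedge T=\int_0^\infty\!\!\int_{\{b+s<a\}}dd^c(a-b)\wedge T\;ds\le0,
\]
and the same holds with $a$ and $b$ exchanged. Adding the two inequalities gives $I_{j+1}\le I_j$, which proves \eqref{eq:energy}.
\end{proof}

For a bounded upper semicontinuous function $f$ on $D$, let $P(f)$ be its largest plurisubharmonic minorant.

\begin{lemma}\label{lem:env}
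If $f$ is the sum of a bounded plurisubharmonic function and a compactly supported smooth function, then $\MA(P(f))$ is carried by $\{P(f)=f\}$.
\end{lemma}

\begin{proof}
Take bounded continuous functions $f_j\downarrow f$ and put $p_j=P(f_j)$. Then $p_j\downarrow P(f)$. By balayage, $\MA(p_j)$ vanishes on the open set $\{p_j<f_j\}$. Off this set we have $p_k\ge p_j=f_j\ge f$ for $k\le j$. Hence $(f-p_k)^+\MA(p_j)=0$ for $j\ge k$. Locally, $(f-p_k)^+$ is a difference of bounded plurisubharmonic functions, so we may let $j\to\infty$. Letting then $k\to\infty$, we obtain $(f-P(f))\MA(P(f))=0$ by monotone convergence.
\end{proof}

Call a probability measure \emph{admissible} if it is carried by $B$ and has bounded density with respect to $d\lambda$.

\begin{proposition}\label{prop:solve}
For every admissible $\mu$ and every $N>0$ there is $V\in\E$ with
\begin{equation}\label{eq:MA}
-N\le V\le0,\qquad \MA(V)=(1+V/N)\,\mu .
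\end{equation}
\end{proposition}

\begin{proof}
Let $g(t)=\frac N2\max(0,1+t/N)^2$. This function is $\mathcal C^1$, nondecreasing, and constant for $t\le-N$. Consider
\[
J(v)=E(v)-\int g(v)\,d\mu,\qquad v\in\E.
\]
Choose $L>0$ with $L\rho\le-N$ on $\overline B$, and put $\ell=\max(L\rho,-N)$. Replacing $v$ by $\max(v,\ell)$ does not change $g(v)$ on $B$, and by \eqref{eq:energy} it does not decrease $E$. So it suffices to maximize $J$ on $\{v\in\PSH(D):\ell\le v\le0\}$. This set is compact in $L^1_{\rm loc}$, and $\int g(v)\,d\mu$ is continuous on it. If $v_j\to v$ in this set, then \eqref{eq:energy}, (A) and Fatou's lemma give
\[
\limsup E(v_j)\le E(v)+\limsup\int(v_j-v)\MA(v)\le E(v).
\]
Hence $J$ attains its maximum over $\E$ at some $V\ge-N$.

Let $\eta$ be a real test function on $D$, and put $V_t=P(V+t\eta)$ for $t\in\R$. If $C\rho\le-|\eta|$, then $V+|t|C\rho\le V_t\le V+t\eta$. Also $V_t\le0$ by the maximum principle. Thus $V_t\in\E$, and $V_t\to V$ uniformly as $t\to0$. By \eqref{eq:energy} and Lemma~\ref{lem:env},
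\[
0\ge J(V_t)-J(V)\ge t\int\eta\MA(V_t)-\int\big(g(V+t\eta)-g(V)\big)\,d\mu .
\]
Divide by $t$ and let $t\to0$ from either side. We get $\MA(V)=g'(V)\mu$, which is \eqref{eq:MA}.
\end{proof}

\subsection{Estimates independent of the sublevel set}

From now on, constants may depend on $u,S,G,B,B'$, but not on $D$, $N$ or the admissible measure. The function $u$ is used only in the next lemma.

\begin{lemma}\label{lem:Lq}
For every $q\in[1,\infty)$ there is a constant $C_q$ such that $\int_{B'}|V|^q\,d\lambda\le C_q$ for all functions $V$ given by Proposition~\ref{prop:solve}.
\end{lemma}

\begin{proof}
Suppose that $V<-2t$ on $S$ for some $t>0$. Then $S\subset\{V<tu\}\subset\{V<-t\}\Subset D$. Lemma~\ref{lem:basic} gives
\[
t^nm\le\int_{\{V<tu\}}\MA(tu)\le\int_D\MA(V)\le1 .
\]
Hence $\max_SV\ge-2m^{-1/n}$, and the claim follows from (A), applied on $G$.
\end{proof}

\begin{proposition}\label{prop:vol}
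There is a bounded function $v_B\in\PSH(X)$ with $\MA(v_B)\ge c\,d\lambda$ on $B$ for some $c>0$.
\end{proposition}

\begin{proof}
Let $\mu$ be the normalized Lebesgue measure of $B$. Let $V$ satisfy \eqref{eq:MA}, and put $\tau(s)=\mu(\{V<-s\})$. We proceed in two steps.

\smallskip\noindent\textsc{Step 1.} \emph{There is a constant $C$ with $t^{2n}\tau(s+t)\le C\tau(s)^2$ for all $s,t>0$.}

We may assume that $\tau(s)>0$. Put $\gamma=3\tau(s)^{1/n}$. Apply Proposition~\ref{prop:solve} to the admissible measure $\nu=\tau(s)^{-1}\mathbf 1_{\{V<-s\}}\mu$, with $2N/\gamma$ in place of $N$, and call the solution $W$. The set $Z=\{V+s<\gamma W\}$ lies in $\{V<-s\}\Subset D$. On $Z$ we have $W>-N/\gamma$, and hence $\MA(W)\ge\nu/2$. By Lemma~\ref{lem:basic},
\[
\tfrac12\,3^n\tau(s)\,\nu(Z)\le\int_Z\MA(\gamma W)\le\int_Z\MA(V)\le\mu(Z)=\tau(s)\,\nu(Z).
\]
So $\mu(Z)=0$, which means that $-V-s\le\gamma|W|$ holds $\mu$-almost everywhere. It follows that $t^{2n}\tau(s+t)\le\gamma^{2n}\int|W|^{2n}d\mu$. Lemma~\ref{lem:Lq}, applied to $W$, proves the claim.

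\smallskip\noindent\textsc{Step 2.} \emph{Passage to the limit.}

By Lemma~\ref{lem:Lq} there is $s_0$, independent of $D$ and $N$, with $C\tau(s_0)\le4^{-n}$. Put $s_{k+1}=s_k+2^{-k}$. Step 1 and induction give $\tau(s_k)\le4^{-nk}\tau(s_0)$, so $\tau(s_0+2)=0$. Now fix $N=2(s_0+2)$. Then for every $D$ we have $-N\le V\le0$ and $\MA(V)\ge\mu/2$. Let $D$ increase to $X$. By (A) and (B), a subsequence converges to a function $v_B$ as required.
\end{proof}

A lower bound for the determinant does not bound the smallest eigenvalue. To achieve the latter, we let $\mu$ vary and use duality.

\begin{proposition}\label{prop:levi}
There is a constant $c_0>0$ with the following property. For every $N>0$ there is $v_N\in\PSH(X)$ with $-N\le v_N\le0$, $\int_{B'}|v_N|\,d\lambda\le C_1$ and
\begin{equation}\label{eq:levi}
dd^cv_N\ge c_0N^{2-n}\,(1+2v_N/N)\,\beta\qquad\text{on }B .
\end{equation}
\end{proposition}

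\begin{proof}
Fix $D$ and $N$. The set
\[
\mathcal F=\Big\{v\in\PSH(D):-N\le v\le0,\ \int_{B'}|v|\,d\lambda\le C_1\Big\}
\]
is convex and compact in $L^1_{\rm loc}(D)$. Let $\mathcal A$ be the cone of smooth compactly supported maps from $B$ to the positive semidefinite hermitian matrices. For $v\in\mathcal F$ and $A\in\mathcal A$ put
\[
\Phi(v,A)=\int\tr(A\,Hv)\,d\lambda-c_0N^{2-n}\int(1+2v/N)\tr A\,d\lambda ,
\]
where the first integral is understood in the sense of distributions. The function $\Phi$ is linear in $A$, and continuous and affine in $v$.

\smallskip\noindent\textsc{Step 1.} \emph{If $c_0$ is small enough, then for every $A\in\mathcal A$ there is $V\in\mathcal F$ with $\Phi(V,A)\ge0$.}

We may normalize $A$ so that $\mu=\tr A\,d\lambda$ is admissible. Let $V$ satisfy \eqref{eq:MA}. Then $V\in\mathcal F$ by Lemma~\ref{lem:Lq}. Put $h=1+V/N\in[0,1]$ and $f=h\tr A$. By (B),
\[
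\det HV_\epsilon\ge f^{(\epsilon)}:=(f^{1/n}*\chi_\epsilon)^n .
\]
For a matrix $H\ge0$ with eigenvalues $\lambda_1\le\dots\le\lambda_n$, let $\sigma(H)$ be their elementary symmetric function of degree $n-1$. Since $\tr(AH)\ge\lambda_1\tr A$ and $\sigma(H)\ge\lambda_2\cdots\lambda_n$, we have $\tr(AH)\,\sigma(H)\ge\det H\cdot\tr A$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:CS}
\Big(\int(f^{(\epsilon)}\tr A)^{1/2}d\lambda\Big)^2\le\int\tr(A\,HV_\epsilon)\,d\lambda\cdot\int_B\sigma(HV_\epsilon)\,d\lambda .
\end{equation}
The last integral equals $n\int_B(dd^cV_\epsilon)^{n-1}\wedge\beta$. We apply the Chern--Levine--Nirenberg inequality, estimating $n-2$ factors by the supremum norm and the remaining one by the $L^1$ norm. For small $\epsilon$ this yields
\[
\int_B\sigma(HV_\epsilon)\,d\lambda\le C\,\|V\|_{L^\infty}^{n-2}\,\|V\|_{L^1(B')}\le c_0^{-1}N^{n-2},
\]
where we take $c_0=(CC_1)^{-1}$. As $\epsilon\to0$, we have $f^{(\epsilon)}\to f$ boundedly almost everywhere. Thus \eqref{eq:CS} implies
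\[
\int\tr(A\,HV)\,d\lambda\ge c_0N^{2-n}\Big(\int h^{1/2}d\mu\Big)^2 .
\]
Since $(\int h^{1/2}d\mu)^2\ge(\int h\,d\mu)^2\ge\int(2h-1)\,d\mu$, we obtain $\Phi(V,A)\ge0$.

\smallskip\noindent\textsc{Step 2.} \emph{There is $v\in\mathcal F$ with $\Phi(v,A)\ge0$ for all $A\in\mathcal A$.}

By compactness it suffices to treat finitely many $A_1,\dots,A_k$. Suppose that the compact convex set $\{(\Phi(v,A_i))_{i=1}^k:v\in\mathcal F\}$ misses $[0,\infty)^k$. A separating functional then gives numbers $t_i\ge0$ with $\Phi(v,\sum t_iA_i)<0$ for all $v\in\mathcal F$. This contradicts Step 1.

\smallskip
Testing with matrices $A$ that are a nonnegative test function times a constant matrix of rank one, we see that $v$ satisfies \eqref{eq:levi}. Finally let $D$ increase to $X$. All the required inequalities pass to a subsequential limit in $L^1_{\rm loc}(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prop}}

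We first construct a function $w_B\in\PSH(X)$, $w_B\le0$, such that
\begin{equation}\label{eq:wB}
dd^cw_B\ge c\,(1-w_B)^{-p}\beta\qquad\text{on }B
\end{equation}
for some $c>0$.

Let $n=2$ and $p=0$. By (A) and the uniform $L^1$ bound, a subsequence of $v_N$ converges as $N\to\infty$ to some $w_B\in\PSH(X)$. Since $v_N/N\to0$ in $L^1(B)$, inequality \eqref{eq:levi} gives $dd^cw_B\ge c_0\beta$ on $B$.

Let $p>n-2$. Choose $\kappa\in(0,1)$ with $n-2+\kappa\le(1-\kappa)p$, and put
\[
w_B=\sum_{k\ge1}2^{-\kappa k}v_{2^k}.
\]
The partial sums decrease and are bounded in $L^1(B')$, so $w_B\in\PSH(X)$. On the set $E_k=\{w_B\ge-2^{(1-\kappa)k}/4\}$ we have $v_{2^k}\ge-2^k/4$. By \eqref{eq:levi} and (C),
\[
dd^cw_B\ge\tfrac12c_0\,2^{-(n-2+\kappa)k}\,\mathbf 1_{E_k}\,\beta\qquad\text{on }B .
\]
If $w_B(z)>-\infty$ and $k\ge1$ is the least index with $z\in E_k$, then $2^{(1-\kappa)k}\le8(1-w_B(z))$. Taking the supremum over $k$, we obtain \eqref{eq:wB} with $c=8^{-p}c_0/2$.

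Now cover $X$ by countably many coordinate balls $B_i$ as above. Put $w=\sum\varepsilon_iw_{B_i}$, where $\varepsilon_i\in(0,1]$ are so small that $w\not\equiv-\infty$. Since $\varepsilon_iw_{B_i}\ge w$, we have $1-w_{B_i}\le(1-w)/\varepsilon_i$. Hence $dd^cw\ge c_i(1-w)^{-p}\beta$ on $B_i$ with $c_i>0$. By (D), this proves (1) and (2).

To prove (3), take $w$ from (1) with $p=n-\frac32$. The function $(1-w)^{-1/2}$ is bounded and plurisubharmonic, and by (C),
\[
dd^c(1-w)^{-1/2}\ge\tfrac12(1-w)^{-n}\omega .
\]
Put $v=(1-w)^{-1/2}+\sum\varepsilon_i'v_{B_i}$, with $v_{B_i}$ from Proposition~\ref{prop:vol} and $\varepsilon_i'>0$ so small that the series converges uniformly. Then $\MA(v)\ge(\varepsilon_i')^n\MA(v_{B_i})$ for every $i$. By (D), both inequalities in (3) hold after $\omega$ is made smaller. \hfill$\Box$

\section{Existence of nondegenerate defining functions}\label{sec:main}

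It remains to insert the function of Theorem~\ref{thm:prop} into a smooth defining function without affecting the boundary. We use the following result from \cite{HST} (Theorem 2.2, in the form recorded in Remark 4 after the proof of the main theorem there). The domain $\Omega$ has a global defining function $\psi_0\ge-1$ which is strictly plurisubharmonic on $\{\psi_0>-1\}$. In particular, $\psi_0=-1$ on $\core(\Omega)$.

\medskip\noindent{\bf Proof of the Main Theorem.}
Choose a neighbourhood $U$ of $\overline\Omega$ on which $\psi$ and $\psi_0$ are defined and $\psi_0<1$. Since $b\Omega\ne\varnothing$, we have $\MA(\psi)\ne0$ on $\Omega$. So Theorem~\ref{thm:prop}(3) applies to $X=\Omega$ and gives $v$, $w$ and $\omega$. After rescaling we may assume that $-1\le v\le0$.

Take a smooth function $\theta$ with compact support in $\Omega\setminus\core(\Omega)$, such that $0\le\theta\le1$ and $\theta=1$ near $Q$. Choose $\delta\in(0,\varepsilon/3)$ so small that $\psi/2+3\delta\theta$ is plurisubharmonic on $U$ and negative on $\Omega$. Define
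\[
\varphi=\begin{cases}\psi+\delta\max(v-1,\ 3\psi_0+3\theta)&\text{on }\Omega,\\[2pt]
\psi+3\delta\psi_0&\text{on }U\setminus\Omega .\end{cases}
\]

The open set $\{\psi_0>-1/3\}\setminus\supp\theta$ contains $U\setminus\Omega$, and on it $\varphi=\psi+3\delta\psi_0$. Hence $\varphi$ is smooth near $b\Omega$ and has positive outward normal derivative there. Near $Q$ we have $\varphi=\psi+3\delta(\psi_0+1)$, which is smooth. On $\Omega$,
\[
\varphi-\psi/2=\max\big(\psi/2+\delta(v-1),\ \psi/2+3\delta\theta+3\delta\psi_0\big)
\]
is a maximum of two negative plurisubharmonic functions. Thus $\varphi-\psi/2$ is plurisubharmonic on $U$, $\Omega=\{\varphi<0\}$, and $|\varphi-\psi|\le3\delta$. This proves (I) and (II).

The open set $\{\psi_0<-2/3\}\setminus\supp\theta$ contains $\core(\Omega)$, and on it $\varphi=\psi+\delta(v-1)$. So the inequalities in (III) hold there with $\delta\omega$ in place of $\omega$. Near every other point of $\Omega$ they hold with some positive multiple of $\omega$, by (II) and because $(1-w)^{-n}\le1$. Now (III) follows from (D). \hfill$\Box$

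\medskip
Since the factor $(1-w)^{-n}$ is itself plurisubharmonic, the second inequality in (III) can be restricted to curves. Call a connected Riemann surface \emph{Liouville} if all its bounded subharmonic functions are constant. Examples are $\C$, compact Riemann surfaces, and normalizations of irreducible affine algebraic curves.

\begin{corollary}\label{cor:curves}
Let $\Omega$ and $w$ be as in the Main Theorem. Every nonconstant holomorphic map $\gamma\colon Y\to\Omega$ from a Liouville Riemann surface has its image in $\{w=-\infty\}$. In particular, the union of all entire curves in $\Omega$ is pluripolar.
\end{corollary}

\begin{proof}
Put $h=(1-w)^{-n}$, a bounded plurisubharmonic function. Locally $dd^c\varphi\ge ch\beta$ with $c>0$. Therefore $dd^c\varphi_\epsilon\ge ch_\epsilon\beta\ge ch\beta$ at every point. Pulling back and letting $\epsilon\to0$, we get $dd^c(\varphi\circ\gamma)\ge c\,(h\circ\gamma)\,\gamma^*\beta$. As $\varphi\circ\gamma$ is constant, the subharmonic function $h\circ\gamma$ vanishes almost everywhere, and hence everywhere.
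\end{proof}

\noindent{\bf Remarks.} 1) The union of the curves in Corollary~\ref{cor:curves} can be dense in an open set, by Example~\ref{ex:thick}.

\noindent 2) The same proof applies to every manifold $X$ as in Theorem~\ref{thm:prop}.

\section{The core for functions with poles}\label{sec:sing}

Let $\tilde\core(\Omega)$ be the set of points of $\Omega$ near which no plurisubharmonic function $\Omega\to[-\infty,\infty)$ that is bounded above is strictly plurisubharmonic. This set was introduced in \cite{HST}, in Remark 3 after the proof of the main theorem. It was left open there whether it can be nonempty for a strictly pseudoconvex domain. Example~\ref{ex:concave} shows that it can if $\M$ is arbitrary. For pseudoconvex $\M$ the answer depends on the dimension.

\begin{theorem}\label{thm:sing}
\begin{enumerate}
\item[\rm(1)] If $\Omega$ is as in the Main Theorem and $n=2$, then $\tilde\core(\Omega)=\varnothing$.
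\item[\rm(2)] For every $n\ge3$ there is a strictly pseudoconvex domain $\Omega\subset\C^n$ with real-analytic boundary such that $\tilde\core(\Omega)=\core(\Omega)$ is a complex hyperplane. In particular, Theorem~\ref{thm:prop}{\rm(1)} fails for $p=0$ whenever $n\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) follows from Theorem~\ref{thm:prop}(2). For (2) we use a map modelled on Osgood's classical example $(x,xy,xye^y)$. Denote the points of $\C^n$ by $(x,y,s,t)\in\C\times\C\times\C\times\C^{n-3}$, and put
\[
F(x,y,s,t)=x\cdot(1,\ y,\ e^y+xs,\ t),\qquad \Omega=\{|F|<1\},\qquad\Pi=\{x=0\}.
\]
The map $F$ sends $\Pi$ to the origin, and it maps $\C^n\setminus\Pi$ biholomorphically onto $\{z_1\ne0\}$. Hence $\Omega$ is connected and contains $\Pi$, and $b\Omega$ is real-analytic and strictly pseudoconvex. The function $|F|^2$ shows that $\tilde\core(\Omega)\subset\core(\Omega)\subset\Pi$.

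Suppose that some $v\in\PSH(\Omega)$, $v\le0$, satisfies $dd^cv\ge c\beta$ with $c>0$ on a set
\[
\{|x|<\delta,\ |y-y_0|<\delta,\ |s-s_0|<\delta,\ |t-t_0|<\delta\}\subset\Omega .
\]
We derive a contradiction in two steps.

\smallskip\noindent\textsc{Step 1.} \emph{Rescaling produces a function of logarithmic growth on $\C^{n-1}$.}

The function $v\circ F^{-1}$ is bounded above, so it extends across $\{z_1=0\}$ to a plurisubharmonic function $V$ on the unit ball. Write $z=(z_1,z')$, and let $M(r)$ be the maximum of $V$ on $\{|z_1|\le r,\ |z'|\le r\}$. For $0<r<1/\sqrt2$, this is a finite nondecreasing convex function of $\log r$. Hence there is $L>0$ with
\[
M(R)-M(r)\le L\log(R/r)\qquad\text{for }0<r\le R\le1/2 .
\]
By the maximum principle, there is $x_r$ with $|x_r|=r$ and $M(r)=\max_{|\zeta|\le1}V(x_r,x_r\zeta)$. The functions
\[
U_r(\zeta)=V(x_r,x_r\zeta)-M(r),\qquad \zeta\in\C^{n-1},\ |\zeta|<1/(2r),
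\]
are plurisubharmonic. They satisfy $\max_{|\zeta|\le1}U_r=0$ and $U_r\le L\log^+|\zeta|$. By (A), along some sequence $r\to0$ they converge in $L^1_{\rm loc}$ to a function $U\in\PSH(\C^{n-1})$ with $U\le L\log^+|\zeta|$.

\smallskip\noindent\textsc{Step 2.} \emph{The function $U$ has positive Lelong numbers along a transcendental hypersurface.}

Write $\zeta=(y,\eta,t)$. We have $U_r(y,e^y+x_rs,t)=v(x_r,y,s,t)-M(r)$. Hence, for small $r$,
\[
\frac{\partial^2U_r}{\partial\eta\,\partial\bar\eta}\ge\frac c{r^2}\quad\text{on}\quad\{|y-y_0|<\delta,\ |t-t_0|<\delta,\ |\eta-e^y-x_rs_0|<\delta r\}.
\]
The $\eta$-slices of this set are discs of area $\pi\delta^2r^2$ which shrink to $e^y$. In the limit, the measure $\partial^2U/\partial\eta\,\partial\bar\eta$ dominates $c\pi\delta^2$ times the Lebesgue measure in $(y,t)$, transported to the graph
\[
\Gamma=\{(y,e^y,t):|y-y_0|<\delta,\ |t-t_0|<\delta\}.
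\]
So there is $c'>0$ such that the trace measure of $dd^cU$ gives mass at least $c'\varrho^{2(n-2)}$ to every sufficiently small ball of radius $\varrho$ centred on $\Gamma$. Thus the Lelong numbers of $dd^cU$ have a positive lower bound on $\Gamma$.

\smallskip
Because $U$ has logarithmic growth, $dd^cU$ extends to a closed positive $(1,1)$-current on $\mathbb{CP}^{n-1}$. By Siu's theorem \cite{Siu}, the set where its Lelong number is at least a given positive number is a proper analytic subset. By Chow's theorem, that subset is algebraic. Hence a nonzero polynomial vanishes on $\Gamma$, which contradicts the transcendence of $e^y$. Therefore $\Pi\subset\tilde\core(\Omega)$.
\end{proof}

\section{Open questions}\label{sec:open}

Two points are left undecided by our arguments.

\begin{question}
Can the function $\varphi$ of the Main Theorem be chosen smooth on all of $\Omega\setminus\core(\Omega)$?
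\end{question}

\begin{question}
For $n\ge3$, which exponents $p$ are possible in Theorem~\ref{thm:prop}(1)? Every $p>n-2$ is possible, and $p=0$ is not.
\end{question}

\end{document}
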